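\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\deff}{def}
\newcommand{\tiso}{\tau_{\mathrm{iso}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title{The number of non-isomorphic spanning trees in graphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tiso(G)$ be the number of non-isomorphic spanning trees of $G$. We prove that every connected $n$-vertex graph with minimum degree $\delta$ and maximum degree $\Delta$ satisfies $\tiso(G)\geq\tiso(K_{\delta,\Delta})^{(1-o(1))n/(\delta+\Delta)}$ as $\delta\to\infty$, uniformly in $\Delta$ and $n$. This is sharp for every $\Delta$. We also prove a sharp lower bound in terms of the degree sequence, an unlabelled counterpart of Kostochka's theorem. One consequence is that, among graphs of average degree $(1+o(1))\delta$, the threshold for forcing exponential growth is $\Delta=\alpha^{\delta}$, where $\alpha\approx2.956$ is Otter's constant.
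\end{abstract}

\maketitle

\section{Introduction}

What do the degrees of a connected graph $G$ say about its spanning trees? For labelled trees the answer is classical. Extending work of McKay~\cite{McKay} and Alon~\cite{Alon} on regular graphs, Kostochka~\cite{Kostochka} showed that an $n$-vertex connected graph of minimum degree $\delta$ has $e^{-o_\delta(n)}\prod_v d_v$ spanning trees, where $d_v$ is the degree of $v$. Throughout, graphs are simple and logarithms are natural. We write $o_\delta(1)$ for a quantity that tends to zero as $\delta\to\infty$, uniformly in all other parameters, and $o_\delta(n)$ for $n\cdot o_\delta(1)$.

We consider the same question for the number $\tiso(G)$ of isomorphism classes of spanning trees. The starting point is the complete graph.

\begin{theorem}[Otter~\cite{Otter}]\label{thm:otter}
There are constants $C>0$ and $\alpha\approx2.956$ such that $\tiso(K_n)=(C+o(1))n^{-5/2}\alpha^n$.
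\end{theorem}

Recent work has treated two extreme cases. The first is that of equal or nearly equal degrees. Lee~\cite{Lee} showed that $\tiso(G)$ is exponential in $n$ for almost regular graphs of large degree. For $d$-regular graphs, Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite{BBKW} obtained the base $e-o_d(1)$. The optimal base $\alpha-o_d(1)$ was reached by Wang~\cite{Wang} for pseudorandom graphs, and by Beke~\cite{Beke} for all connected regular graphs.

In the second case only the minimum degree $\delta$ is prescribed, and $\tiso(G)$ may be polynomial in $n$. For $\delta$ large and $n$ large in terms of $\delta$, Bitonti, Michel and Scott~\cite{BMS} proved that $\tiso(G)\geq n^{\Omega(\delta)}$. Yan and Zhang~\cite{YZ} then showed that $K_{\delta,n-\delta}$ is the unique minimiser for fixed $\delta\geq3$ and large $n$.

Our first result solves the problem asymptotically in the whole range between these extremes.

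\begin{theorem}\label{thm:main}
Every connected graph $G$ on $n$ vertices with minimum degree $\delta$ and maximum degree $\Delta$ satisfies
\[
 \tiso(G)\geq\tiso(K_{\delta,\Delta})^{(1-o_\delta(1))\,n/(\delta+\Delta)}.
\]
Equality holds, up to the error term, for every connected bipartite graph with all degrees equal to $\delta$ on one side and to $\Delta$ on the other.
\end{theorem}

To make this concrete, we show in Lemma~\ref{lem:phi} that $\log\tiso(K_{a,b})\sim\phi(a,b)$ as $\min\{a,b\}\to\infty$, where $\phi$ is concave and homogeneous of degree one, with
\[
 \phi(1,1)=2\log\alpha,\qquad \phi(1,r)=\log r+O(1)\quad(r\geq1).
\]
Thus, when $\Delta/\delta\to r$, the optimal exponential base is $\exp(\phi(1,r)/(1+r))$. For $r=1$ this contains Beke's theorem and gives the sharp base in Lee's. When $\Delta/\delta\to\infty$, the bound reads
\[
 \tiso(G)\geq(\Delta/\delta)^{(1-o(1))\delta n/\Delta}.
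\]
Using only $\Delta<n$, we recover the counting result of~\cite{BMS} with the asymptotically optimal exponent. For fixed $\delta$ and unrestricted $\Delta$, the theorem of Yan and Zhang is more precise.

Our second result takes every degree into account.

\begin{theorem}\label{thm:local}
Every connected graph $G$ on $n$ vertices with minimum degree $\delta$ and maximum degree $\Delta$ satisfies
\[
 \tiso(G)\geq e^{-o_\delta(n)}\,\Delta^{-n/\delta}\prod_{uv\in E(G)}\tiso(K_{d_u,d_v})^{1/(d_ud_v)}.
\]
\end{theorem}

A product of this form appears in the upper bound on the number of independent sets conjectured by Kahn and proved by Sah, Sawhney, Stoner and Zhao~\cite{SSSZ}. The factor $\Delta^{-n/\delta}$ is negligible when $\log\Delta=o(\delta)$. In that range we obtain the smallest growth rate compatible with any given distribution of degrees. For a degree sequence $\mathbf d$ with sum $2m$, let $D_1\leq\dots\leq D_{2m}$ be the list to which each vertex $v$ contributes $d_v$ copies of $d_v$, and put
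\[
 \Psi(\mathbf d)=\sum_{i=1}^{m}\phi\bigl(1/D_i,\,1/D_{2m+1-i}\bigr).
\]

\begin{corollary}\label{cor:sequence}
Every connected graph $G$ with degree sequence $\mathbf d$ satisfies
\[
 \tiso(G)\geq\Delta^{-n/\delta}\exp\bigl(\Psi(\mathbf d)-o_\delta(n)\bigr).
\]
\end{corollary}

The term $\Psi(\mathbf d)$ is best possible for every distribution of degrees. The factor $\Delta^{-n/\delta}$ is also best possible, as the next consequence shows.

\begin{corollary}\label{cor:average}
Every connected graph $G$ with average degree $\bar d$ satisfies
\[
 \tiso(G)\geq\alpha^{(2-\bar d/\delta)n}\,\Delta^{-n/\delta}e^{-o_\delta(n)}.
\]
Among connected graphs with $\bar d=(1+o_\delta(1))\delta$ and given $\Delta>\delta$, the infimum of $\tiso(G)^{1/n}$ is $\max\{1,\alpha\Delta^{-1/\delta}\}+o_\delta(1)$.
\end{corollary}

So a few vertices of large degree can destroy exponential growth in an otherwise almost regular graph, but only once their degree reaches $(\alpha-o(1))^\delta$. The extremal constructions are in Section~\ref{sec:remarks}.

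\section{Proof sketch}

\subsection{Where the complete bipartite graphs come from}
Let every vertex divide itself equally among its edges. An edge $uv$ then holds $1/d_u$ of $u$ and $1/d_v$ of $v$, which is a $1/(d_ud_v)$ share of a copy of $K_{d_u,d_v}$. To prove Theorem~\ref{thm:local}, we sort the edges by the ratio $d_u/d_v$. We use the edges of each class to pack trees of bounded size whose colour classes are in that ratio.

Here we follow the scheme of Beke~\cite{Beke}, which builds on Kelmans, Mubayi and Sudakov~\cite{KMS}. We label the vertices at random, take maximum matchings between label classes, and join the roots of the resulting trees by a backbone. We then bound the number of ways in which one isomorphism class can arise.

\subsection{The cost of symmetry}
In a regular graph the backbone is essentially a union of long paths. In general it may be forced to have many isomorphic parts attached to one vertex, and these can be permuted. We join the roots by a random forest whose components are large and whose degrees have bounded second moment. The symmetries of this forest are negligible. What remains is a cost of $\log\Delta$ for each component of a suitable low-degree subgraph, and after a rescaling this gives exactly the factor $\Delta^{-n/\delta}$.

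\subsection{Very unequal degrees}
If $\Delta/\delta$ is bounded, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:local} by concavity. Otherwise the quantity we want is itself $e^{o(n)}$, and we cannot afford to record even a small proportion of the vertices. We therefore use a different argument, based on reattaching leaves, an operation also used in~\cite{Lee,BMS}.

We find a depth-first search tree in which almost every vertex is a leaf with many neighbours among its ancestors. The vertices with many descendants form a core, which can be recognised at little cost. A leaf owned by a core vertex can stay there or move to an ancestor, and these choices can be decoded from the bottom up. The small branches hanging from the core may be highly symmetric, so we count their shapes as multisets.

\section{Auxiliary lemmas}

We begin with complete bipartite graphs. A \emph{marked tree} of type $(a,b)$ is a tree properly coloured with $a$ black and $b$ white vertices, with one marked vertex of each colour. Let $t(a,b)$ be the number of these up to isomorphism. Then
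\begin{equation}\label{eq:marked}
 \tiso(K_{a,b})\leq t(a,b)\leq2ab\,\tiso(K_{a,b}).
\end{equation}

\begin{lemma}\label{lem:phi}
For $x,y>0$, the limit $\phi(x,y)=\lim_{s\to\infty}s^{-1}\log t(\lfloor sx\rfloor,\lfloor sy\rfloor)$ exists. The function $\phi$ is symmetric, non-decreasing, concave and homogeneous of degree one. Moreover:
\begin{enumerate}
\item[(a)] $\log t(a,b)\leq\phi(a,b)$ for all positive integers $a,b$;
\item[(b)] $\phi(x,y)\leq(x+y)\log\alpha$, with equality if $x=y$;
\item[(c)] $\phi(1,r)=\log r+O(1)$ for $r\geq1$;
\item[(d)] $\log\tiso(K_{a,b})=(1-o(1))\phi(a,b)$ uniformly as $\min\{a,b\}\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a leaf at a marked vertex is injective on isomorphism classes, so $t$ is non-decreasing. Given two marked trees, join the white mark of the first to the black mark of the second, and keep the other two marks. The new edge can be recovered from the order of the first tree, since it lies on the path between the marks. Hence
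\[
 t(a+a',b+b')\geq t(a,b)\,t(a',b').
\]
By Fekete's lemma, the limit exists and equals the supremum over $s$, which gives (a). The inequality in (b) follows from \eqref{eq:marked} and Theorem~\ref{thm:otter}. Clearly $\phi$ is symmetric, non-decreasing, homogeneous and superadditive. It is therefore concave and continuous. Also
\[
 \tiso(K_n)\leq\sum_{a+b=n}t(a,b)\leq ne^{\phi(n/2,n/2)},
\]
which gives the equality in (b).

Let $b\geq a\geq2$ and $r=b/a$. Deleting the unmarked white leaves of a marked tree leaves at most $2a$ vertices, so $t(a,b)\leq e^{O(a)}\binom{a+b}{a}\leq e^{O(a)}r^a$. On the other hand, we may take a path on $2a$ vertices with marked ends and distribute $b-a$ white leaves among its black vertices. Thus $t(a,b)\geq\binom{b-1}{a-1}\geq r^{a-1}$, and (c) follows.

By \eqref{eq:marked}, we also get $\log\tiso(K_{a,b})\geq(a-2)\log r-\log(2a^2)$. Together with (c), this shows that the relative error in (d) is arbitrarily small once $a$ and $r$ are large. On any bounded interval of $r\geq1$, the monotone functions $a^{-1}\log t(a,\lfloor ra\rfloor)$ converge to the positive continuous function $\phi(1,r)$, so they converge uniformly. With \eqref{eq:marked}, this proves (d).
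\end{proof}

For disjoint vertex sets $A,B$, let $\deff(A,B)$ be the number of vertices of $A\cup B$ missed by a maximum matching between $A$ and $B$. The next lemma is a weighted form of~\cite[Lemma~3.1]{Beke}.

\begin{lemma}\label{lem:matching}
Orient some edges of an $n$-vertex graph, and give each arc $uv$ a weight $w_{uv}\in(0,\gamma]$. Put $\beta(u)=\sum_vw_{uv}$ and $\omega(v)=\sum_uw_{uv}$, and let $z>0$. Suppose that each vertex $y$ is independently placed in $A$ with probability $z\beta(y)$, in $B$ with probability $z\omega(y)$, and otherwise in neither. Then $\E\deff(A,B)\leq2n\sqrt{z\gamma}$.
\end{lemma}

\begin{proof}
Give each arc $uv$ from $A$ to $B$ the load $w_{uv}/(z\beta(u)\omega(v))$, and let $s(y)$ be the total load at $y$. Let $C$ be a minimum vertex cover of the bipartite graph between $A$ and $B$, and put $I=(A\cup B)\setminus C$. Then $\sum_{y\in I}s(y)\leq\sum_{y\in C}s(y)$, so K\"onig's theorem gives
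\[
 \deff(A,B)=|I|-|C|\leq\sum_{y\in A\cup B}|s(y)-1|.
\]
Given $u\in A$, the variable $s(u)$ has mean $1$ and variance at most $\sum_vw_{uv}^2/(z\beta(u)^2\omega(v))$. By Cauchy--Schwarz,
\[
 \E\sum_{u\in A}|s(u)-1|
 \leq\sum_u\Bigl(z\sum_v\frac{w_{uv}^2}{\omega(v)}\Bigr)^{1/2}
 \leq\Bigl(nz\sum_v\sum_u\frac{w_{uv}^2}{\omega(v)}\Bigr)^{1/2}
 \leq n\sqrt{z\gamma}.
\]
The same bound holds for $B$.
\end{proof}

The following fact about domination is standard.

\begin{lemma}\label{lem:dom}
A connected $n$-vertex graph of minimum degree at least $d$ has a connected dominating set of size $o_d(n)$.
\end{lemma}

\begin{proof}
There is a dominating set of size at most $n(1+\log(d+1))/(d+1)$; see~\cite[Theorem~1.2.2]{AS}. While it is disconnected, two of its components are at distance at most three, and we can merge them by adding at most two vertices.
\end{proof}

We will also need to count multisets.

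\begin{lemma}\label{lem:multiset}
Let $A_1,\dots,A_k$ be finite sets, each of size at least $M$. There are at least $\binom{k+M-1}{k}$ distinct multisets $\{a_1,\dots,a_k\}$ with $a_i\in A_i$.
\end{lemma}

\begin{proof}
Choose distinct reals $\xi_a$ for $a\in\bigcup_iA_i$, and put $f_a=\sum_{j=0}^{M-1}\xi_a^jy_j$, where $y_0,\dots,y_{M-1}$ are indeterminates. By the Vandermonde determinant, $\{f_a:a\in A_i\}$ spans all linear forms for each $i$. Hence the products $f_{a_1}\cdots f_{a_k}$ span all forms of degree $k$, a space of dimension $\binom{k+M-1}{k}$. Each product depends only on the multiset.
\end{proof}

Finally, call a vertex of a rooted tree a \emph{leaf} if it has no children. If each vertex $v$ has $k_v$ children and there are $\ell$ leaves, then
\begin{equation}\label{eq:aut}
 \sum_v(k_v-1)_+=\ell-1,\qquad\text{and there are at most }\prod_vk_v!\text{ automorphisms},
\end{equation}
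where $x_+=\max\{x,0\}$. In particular, if all degrees are at most $\Delta$, there are at most $\Delta^{\ell}$ automorphisms.

\section{Proof of Theorem~\ref{thm:local}}

Put $\Phi(G)=\sum_{uv\in E(G)}\phi(1/d_u,1/d_v)$. By homogeneity and Lemma~\ref{lem:phi}(a), it suffices to prove
\begin{equation}\label{eq:goal}
 \log\tiso(G)\geq\Phi(G)-\frac{n\log\Delta}{\delta}-o_\delta(n).
\end{equation}
Since $\Phi(G)\leq n\log\alpha<2n$, we may assume that $\log\Delta\leq2\delta$.

Fix a small $\eps>0$. Choose $L\geq2$ so that $\phi(1,r)\leq\eps(1+r)$ for $r\geq L$, and put $\eta=\eps/L$. Let $k$ be large in terms of $\eps$ and $L$, and let $\delta$ be large in terms of all these parameters. In this section the constants in $O(\cdot)$ are absolute, $o(\cdot)$ refers to $\delta\to\infty$, and $d_v$ is always the degree in $G$.

\subsection{Cleaning the graph}
Call $1/d_u+1/d_v$ the \emph{mass} of an edge $uv$, and $\phi(1/d_u,1/d_v)$ its \emph{value}. The total mass is $n$, and the value of an edge is at most twice its mass. We make three rounds of deletions, each losing value $O(\eps n)$.
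\begin{itemize}
\item Delete the edges whose ends have degrees differing by a factor greater than $L$. These have total value at most $\eps n$.
\item Say that $uv$ crosses $D$ if $d_u\leq D<d_v$. A remaining edge crosses at most one of the numbers $\delta^2L^j$ with $0\leq j\leq1/\eps$. So one of these numbers, $D$, is crossed by edges of total mass at most $\eps n$. Delete those edges.
\item Repeatedly delete a vertex $v$ with fewer than $\eta d_v$ remaining edges. Each step loses mass at most $(1+L)\eta\leq2\eps$.
\end{itemize}
Each remaining component $C$ is either \emph{low}, with $d_v\leq D\leq\delta^3$ for all $v\in C$, or \emph{high}, with $d_v>\delta^2$ for all $v\in C$. Let $\Phi_C$ be its total value. Put $\lambda_C=\max\{1,\delta/|C|\}$ if $C$ is low, and $\lambda_C=1$ if $C$ is high. Note that $\lambda_C\leq1/\eta$.

Discard the low components with $\lambda_C\Phi_C<\log\Delta$. Call the resulting graph $G'$, and let $\ell$ be its number of low components. For adjacent $u,v$ in a component $C$ of $G'$, put $p_{uv}=\lambda_C/d_u$. Then
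\begin{equation}\label{eq:kernel}
 p_{uv}\leq\frac1{\eta\delta}\qquad\text{and}\qquad\sum_vp_{uv}\leq1,
\end{equation}
since $u$ has at most $\min\{d_u,|C|\}$ neighbours in $C$.

Let $P=\sum_{uv\in E(G')}\phi(p_{uv},p_{vu})$, so that $P\leq2n$. Every low component, discarded or not, satisfies
\[
 (\lambda_C\Phi_C-\log\Delta)_+\geq\Phi_C-\frac{\log\Delta}{\lambda_C}\geq\Phi_C-\frac{|C|\log\Delta}{\delta}.
\]
Summing over all components gives
\begin{equation}\label{eq:P}
 P-\ell\log\Delta\geq\Phi(G)-\frac{n\log\Delta}{\delta}-O(\eps n).
\end{equation}

\subsection{Packing rooted trees}
Orient each edge of $G'$ from $u$ to $v$ so that $d_u\geq d_v$. Give this arc the weight $p_{uv}$ and the \emph{class} $b=\lfloor(k-1)d_u/d_v\rfloor$. Thus $k-1\leq b\leq Lk$. Let $\beta_b(y)$ and $\omega_b(y)$ be the total weights of the arcs of class $b$ leaving and entering $y$. An arc $uv$ of class $b$ has $bp_{uv}/(k-1)\leq p_{vu}$, so \eqref{eq:kernel} gives
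\begin{equation}\label{eq:capacity}
 \sum_b\Bigl(\beta_b(y)+\frac b{k-1}\,\omega_b(y)\Bigr)\leq1.
\end{equation}

Let $\mathcal Q_b$ contain one spanning tree of $K_{k,b}$ from each isomorphism class. Colour the side of size $k$ black, and root each tree at a black vertex. Put $q_b=|\mathcal Q_b|$. An arc $uv$ of class $b$ has $b\geq(k-2)d_u/d_v$. As $k$ is large, Lemma~\ref{lem:phi}(d) gives
\begin{equation}\label{eq:q}
 \frac{p_{uv}\log q_b}{k}\geq(1-\eps)\,p_{uv}\,\phi(1,d_u/d_v)=(1-\eps)\,\phi(p_{uv},p_{vu}).
\end{equation}

Independently give each vertex $y$ of $G'$ at most one label $(b,Q,j)$, where $Q\in\mathcal Q_b$ and $j\in V(Q)$. This label has probability $\beta_b(y)/(kq_b)$ if $j$ is black, and $\omega_b(y)/(kq_b)$ if $j$ is white. By \eqref{eq:capacity}, the labels in which $j$ is the root have total probability at most $1/k$, and the others have total probability at most $1-1/k$. We can therefore generate the labels in two steps. First put each vertex of $G'$ into a set $Y$ with probability $1/k$. Then give root labels only to vertices of $Y$, and other labels only to vertices outside $Y$.

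Let $R_b\subseteq Y$ be the set of vertices with a root label of class $b$, and let $R=\bigcup_bR_b$. For $y\in R$, write $\sigma(y)$ for the tree in its label. Given $Y$ and the sets $R_b$, the trees $\sigma(y)$ are independent, and $\sigma(y)$ is uniform in $\mathcal Q_b$ for $y\in R_b$. By \eqref{eq:q},
\begin{equation}\label{eq:mean}
 \E\sum_b|R_b|\log q_b\geq(1-\eps)P\geq P-2\eps n.
\end{equation}

For every $b$, every $Q\in\mathcal Q_b$ and every edge $ij$ of $Q$, take a maximum matching in $G$ between the vertices labelled $(b,Q,i)$ and those labelled $(b,Q,j)$. Let $J$ be the sum of their deficiencies. The number of matchings does not depend on $\delta$, so Lemma~\ref{lem:matching} and \eqref{eq:kernel} give $\E J=o(n\delta^{-1/4})$.

The union of the matchings splits the labelled vertices into components, which we call \emph{pieces}. The labels map each piece locally injectively into a tree $Q$, so the piece is a copy of a subtree of $Q$. Call it \emph{complete} if it is a copy of all of $Q$. An incomplete piece contains a vertex missed by one of its prescribed matchings, so there are at most $J$ incomplete pieces.

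\subsection{The backbone}
Fix a connected dominating set of $G$, and one of each low component of $G'$, and let $X$ be their union. By Lemma~\ref{lem:dom}, we may take $|X|=o(n)$.

\begin{claim}\label{claim:backbone}
With probability at least $3/4$, there is a rooted tree $S\subseteq G$ on $X\cup Y$ with the following property. The rooted subtree $S'$ formed by the root and the paths from it to $Y$ has at most $\Delta^\ell e^{\eps n}$ automorphisms.
\end{claim}

\begin{proof}
We build a forest $F$ in $G'[Y]$, processing the vertices of $Y$ one at a time. Suppose that $y$ has at least $\eta d_y/(4k)$ neighbours in $G'[Y]$ outside its current component. Then we join it to one of them, chosen uniformly at random. Otherwise we call $y$ a \emph{sink}. Each component of $F$ contains exactly one sink.

By Chebyshev's inequality, $y$ has fewer than $\eta d_y/(2k)$ neighbours in $G'[Y]$ with probability at most $4k/(\eta d_y)$. Any other sink $y$ lies in a component of size at least $\eta d_y/(4k)$. Let $c$ be the number of components of $F$, and let $c'$ be the number of them that lie in high components of $G'$. Then
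\[
 \E c\leq\frac{8kn}{\eta\delta},\qquad\E c'\leq\frac{8kn}{\eta\delta^2}.
\]

Given $Y$ and all earlier choices, a neighbour $y$ of $x$ chooses $x$ with probability at most $4k/(\eta d_y)\leq4kL/(\eta d_x)$. Each neighbour lies in $Y$ independently with probability $1/k$. So, given $x\in Y$, the number of vertices choosing $x$ has mean at most $4L/\eta$ and second factorial moment at most $(4L/\eta)^2$. Hence $\E\sum_xd_F(x)^2\leq(6L/\eta)^2n/k$. By Markov's inequality, with probability at least $3/4$ we have
\begin{equation}\label{eq:cost}
 \sum_{x\in Y}d_F(x)^2+3c\log\delta+2\delta c'\leq\eps n.
\end{equation}

Inside each low component $C$, extend $F$ to a tree on $C\cap(X\cup Y)$. Then extend the resulting forest to a tree $S$ on $X\cup Y$. Both steps are possible by the choice of $X$. Root $S$ arbitrarily, and note that $F\subseteq S'$. Suppose that $v$ has $k_v$ children in $S'$, of which $e_v$ are joined to it by edges outside $F$. Putting $d_F(v)=0$ for $v\notin Y$, we have
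\[
 \log k_v!\leq\log(d_F(v)+1)!+(e_v-1)_+\log d_v\leq d_F(v)^2+(e_v-1)_+\log d_v.
\]

We may assume that $Y\neq\emptyset$, so every leaf of $S'$ lies in $Y$. Contracting the components of $F$ in $S'$ gives a rooted tree with at most $c$ leaves. By \eqref{eq:aut}, $\sum_v(e_v-1)_+\leq c$. We use this bound for vertices in low components, where $\log d_v\leq3\log\delta$.

For each low component $C$, the intersection of $S'$ with $C$ is connected or empty. Contracting these intersections as well gives a rooted tree with at most $\ell+c'$ leaves. Hence the sum of $(e_v-1)_+$ over all vertices outside the low components is at most $\ell+c'$. Altogether,
\[
 \sum_v\log k_v!\leq\sum_{x\in Y}d_F(x)^2+3c\log\delta+(\ell+c')\log\Delta.
\]
The claim follows from \eqref{eq:aut}, \eqref{eq:cost} and $\log\Delta\leq2\delta$.
\end{proof}

\subsection{Recovering the assignments}
Call an outcome \emph{good} if the conclusion of Claim~\ref{claim:backbone} holds and
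\[
 |Y|\leq\frac{2n}k,\qquad\sum_b|R_b|\log q_b\geq P-3\eps n,\qquad J\leq n\delta^{-1/4}.
\]
The first two quantities are sums of independent bounded variables, and $n>\delta$. By \eqref{eq:mean} and the inequalities of Chebyshev and Markov, an outcome is good with probability at least $1/2$.

Fix $Y$ and the sets $R_b$ so that the conditional probability is still at least $1/2$, and fix $S$ as in the claim. At least $\frac12e^{P-3\eps n}$ assignments $\sigma$ then occur in a good outcome. For each of them, choose one such outcome and build a spanning tree $T_\sigma$ as follows. Start from $S$, and add all complete pieces that avoid $X$. Each of these meets $S$ only in its root. Then attach every remaining vertex as a leaf to a neighbour in $X$.

Call $y\in R$ \emph{exceptional} if its piece was not added. There are at most $J+|X|=o(n)$ such vertices. For every other $y\in R$, the component of $T_\sigma-E(S)$ containing $y$ is a copy of $\sigma(y)$.

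Now fix a tree $T^*$. For each $\sigma$ with $T_\sigma\cong T^*$, choose an isomorphism and record the following.
\begin{itemize}
\item The images of $V(S)$, of $V(S')$ and of the root of $S$. Since $|V(S)|\leq3n/k$, there are at most $e^{\eps n}$ possibilities.
\item The isomorphism from $S'$ to its image. There are at most $\Delta^\ell e^{\eps n}$ possibilities.
\item The exceptional vertices and their values of $\sigma$. There are $e^{o(n)}$ possibilities.
\end{itemize}
These records locate every $y\in R$ and all edges of $S$ in $T^*$, so they determine $\sigma$. Therefore $\log\tiso(G)\geq P-\ell\log\Delta-O(\eps n)$. Since $\eps$ was arbitrary, \eqref{eq:P} gives \eqref{eq:goal}.\qed

\subsection{The corollaries}
The function $g(r)=\phi(1,r)$ is concave. So for $y<y'$, the difference $\phi(x,y')-\phi(x,y)=\int_y^{y'}g'(s/x)\,ds$ is non-decreasing in $x$. It follows, by exchanging pairs, that $\sum_i\phi(1/D_i,1/D_{\pi(i)})$ is smallest when the permutation $\pi$ reverses the order, in which case it equals $2\Psi(\mathbf d)$. Pairing the two ends of each edge gives a permutation for which this sum is $2\Phi(G)$. Hence $\Phi(G)\geq\Psi(\mathbf d)$, and Corollary~\ref{cor:sequence} follows from \eqref{eq:goal}.

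Next, monotonicity gives
\[
 \phi(1/d_u,1/d_v)\geq\frac{2\log\alpha}{\max\{d_u,d_v\}}\geq2\log\alpha\Bigl(\frac1{d_u}+\frac1{d_v}-\frac1\delta\Bigr).
\]
Summing over the edges, we get $\Phi(G)\geq(2-\bar d/\delta)\,n\log\alpha$. This proves the lower bounds in Corollary~\ref{cor:average}. The matching upper bound is Lemma~\ref{lem:windmill}.

\section{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:phi}(d), we may replace $\log\tiso(K_{\delta,\Delta})$ by $\phi(\delta,\Delta)$. The bipartite graphs in the statement have sides of sizes $\delta n/(\delta+\Delta)$ and $\Delta n/(\delta+\Delta)$. Lemma~\ref{lem:phi}(a) gives the required upper bound for them, so it remains to prove the lower bound.

Fix a small $\eps>0$. Let $r_0\geq\eps^{-2}$ be large in terms of $\eps$, and let $\delta$ be large in terms of both. Suppose first that $\Delta\leq r_0\delta$. The function $x\mapsto\phi(x,1-x)$ is concave and symmetric about $1/2$, so every edge satisfies
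\[
 \phi(1/d_u,1/d_v)\geq\Bigl(\frac1{d_u}+\frac1{d_v}\Bigr)\frac{\phi(\delta,\Delta)}{\delta+\Delta}.
\]
Hence $\Phi(G)\geq n\phi(\delta,\Delta)/(\delta+\Delta)$. This is at least $2n\log\alpha/(1+r_0)$, while both error terms in \eqref{eq:goal} are $o_\delta(n)$. The theorem follows in this case.

From now on, assume that $\Delta>r_0\delta$, and put
\[
 r=\lceil\Delta/\delta\rceil,\qquad\lambda=\frac{\log r}r,\qquad d=\lceil\delta^{3/4}\rceil,\qquad\theta=r\sqrt\delta.
\]
Note that $\theta<\Delta<n$. By Lemma~\ref{lem:phi}(c), $\phi(\delta,\Delta)/(\delta+\Delta)\leq(1+\eps)\lambda$. It therefore suffices to prove
\begin{equation}\label{eq:goal2}
 \log\tiso(G)\geq(1-17\eps)\lambda n.
\end{equation}

\subsection{A depth-first search tree with many leaves}
For each vertex $u$, choose a set $N_u$ of exactly $\delta$ neighbours. Put $\pi_v=1$ if $v$ lies in more than $\eps\Delta$ of these sets, and $\pi_v=\eps$ otherwise. At most $\delta n/(\eps\Delta)\leq\eps n$ vertices have $\pi_v=1$. Give $v$ the weight $x_v=1/(\delta\pi_v)$. In both cases,
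\begin{equation}\label{eq:load}
 x_v\leq\frac1{\eps\delta}\qquad\text{and}\qquad x_v\cdot|\{u:v\in N_u\}|\leq r.
\end{equation}

Include each vertex $v$ in a set $H_0$ independently with probability $\pi_v$, and put $A_u=N_u\cap H_0$. The weight of $A_u$ has mean $1$ and variance at most $1/(\eps\delta)$. So we can fix $H_0$ with $|H_0|\leq3\eps n$ such that $A_u$ has weight at least $1-\eps$ for all but $\eps n$ vertices $u$. Add a connected dominating set from Lemma~\ref{lem:dom} to obtain a set $H$ with $|H|\leq4\eps n$.

Delete all edges of $G$ with both ends outside $H$. The remaining graph is connected. Take a depth-first search tree of it, rooted in $H$, and recall that every remaining edge joins a vertex to one of its ancestors. A vertex outside $H$ that is not a leaf has a child in $H$, so there are at most $|H|$ such vertices. Let $U_0$ be the set of leaves $u\notin H$ for which $A_u$ has weight at least $1-\eps$. Then $|U_0|\geq(1-9\eps)n$.

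For $u\in U_0$, all members of $A_u$ are ancestors of $u$, so they have distinct depths. Call a member of $A_u$ \emph{eligible} for $u$ unless it is the closest to the root or one of the $d-1$ deepest. By \eqref{eq:load}, the eligible vertices have weight at least $1-2\eps$. Again by \eqref{eq:load}, each $u\in U_0$ can send $1-2\eps$ units of flow to its eligible vertices so that no vertex receives more than $r$.

By the integrality of maximum flows, there is a set $U\subseteq U_0$ with $|U|\geq(1-11\eps)n$, and an eligible \emph{owner} for each $u\in U$, such that every vertex $v$ owns $w(v)\leq r$ vertices. Let $T_0$ be the rooted spanning tree obtained by reattaching each $u\in U$ to its owner.

\subsection{The core and its branches}
Let the \emph{core} $Z$ be the rooted subtree of $T_0$ formed by the vertices with more than $\theta$ descendants, where a vertex counts as its own descendant. The core has at most $n/\theta$ leaves. Let $Z^\circ$ be the set of its other vertices.

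A \emph{branch} at $v\in Z$ consists of a child of $v$ outside $Z\cup U$, together with all its descendants. For a branch $B$, put $W(B)=|B\cap U|\leq\theta$. Call $B$ \emph{active} if $W(B)\geq d$.

If $u\in B\cap U$, then the $d$ deepest members of $A_u$ are descendants of the owner of $u$, so they lie in $B$. In particular, an inactive branch that meets $U$ contains more vertices of $H$ than of $U$. The inactive branches therefore contain at most $4\eps n$ vertices of $U$. The leaves of the core own at most $rn/\theta\leq\eps n$ vertices. Hence
\begin{equation}\label{eq:weight}
 \sum_{v\in Z^\circ}w(v)+\sum_{B\text{ active}}W(B)\geq(1-16\eps)n.
\end{equation}

We \emph{rearrange} an active branch $B$ by attaching each $u\in B\cap U$ to any of the $d$ deepest members of $A_u$. This does not change the vertex set of $B$. For $v\in Z$, let $\mu_v$ be the number of multisets of rooted isomorphism classes obtained by rearranging the active branches at $v$.

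\begin{claim}\label{claim:branches}
For every $v\in Z$, we have $\log\mu_v\geq\lambda\sum_BW(B)$, where the sum is over the active branches at $v$.
\end{claim}

\begin{proof}
First consider one active branch $B$, and write $W=W(B)$. Its rooted isomorphism class determines the multiset of depths of its vertices. The vertices outside $U$ do not move, so the class also determines the multiset of depths of $B\cap U$. Each vertex of $B\cap U$ has $d$ possible depths. Put $j=\lceil d^{3/4}\rceil$, so that $\delta^{9/16}\leq j\leq W^{4/5}$. By Lemma~\ref{lem:multiset}, the number of classes of rearrangements of $B$ is at least
\begin{equation}\label{eq:shapes}
 \binom{W+d-1}{d-1}\geq\binom{W+j}{j}\geq W^{j/5}\geq W^{30\sqrt\delta}.
\end{equation}

Call $B$ \emph{heavy} if $W(B)\geq\Delta^{1/10}$, and \emph{light} otherwise. Let $W_{\mathrm h}$ and $W_{\mathrm l}$ be the sums of $W(B)$ over the heavy and the light active branches at $v$. We show that $\log\mu_v\geq2\lambda W_{\mathrm h}$ and $\log\mu_v\geq2\lambda W_{\mathrm l}$. In each case we rearrange only some of the branches and keep the others fixed.

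Suppose that there are $m\leq\Delta$ heavy branches. By \eqref{eq:shapes}, each has at least $\Delta^{3\sqrt\delta}$ classes, so
\[
 \mu_v\geq\Delta^{3m\sqrt\delta}/m!\geq\Delta^{2m\sqrt\delta}.
\]
Since $\lambda W_{\mathrm h}\leq\lambda m\theta\leq m\sqrt\delta\log\Delta$, the first bound follows.

For the second, assume that $W_{\mathrm l}>0$. As $\sum_{W\geq2}W^{-2}<1$, there is an integer $W$ with $d\leq W<\Delta^{1/10}$ such that the number $m\leq\Delta$ of branches at $v$ with $W(B)=W$ satisfies $mW^3\geq W_{\mathrm l}$. By \eqref{eq:shapes}, each of these has more than $W^6$ classes. Lemma~\ref{lem:multiset} gives $\mu_v\geq\prod_{i=1}^m(1+W^6/i)$. The factors are decreasing, so
\[
 \log\mu_v\geq\frac m\Delta\log\binom{\Delta+W^6}{W^6}\geq\frac{mW^6}{\Delta}\log\frac{\Delta}{W^6}\geq\frac25\,W^3\,W_{\mathrm l}\,\frac{\log\Delta}{\Delta}.
\]
Since $W^3\geq d^3\geq5\delta$ and $\lambda\leq\delta\log\Delta/\Delta$, this is at least $2\lambda W_{\mathrm l}$.
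\end{proof}

\subsection{Recovering the choices}
We construct spanning trees from $T_0$ by making two kinds of choices.
\begin{itemize}
\item For each $v\in Z$, choose one of the $\mu_v$ multisets, and realise it by a fixed rearrangement of the active branches at $v$.
\item For each $v\in Z^\circ$, fix an ordering of the vertices it owns, and choose $y_v\in\{0,\dots,w(v)\}$. Keep the first $y_v$ of these vertices at $v$. Move each of the others, say $u$, to the member of $A_u$ closest to the root. This is a proper ancestor of $v$.
\end{itemize}
By concavity, $\log(w(v)+1)\geq\lambda w(v)$. So \eqref{eq:weight} and Claim~\ref{claim:branches} show that there are at least $\exp((1-16\eps)\lambda n)$ sequences of choices.

In each resulting tree, every branch keeps its vertex set, and every leaf of the core keeps its descendants. Thus $Z$ is still exactly the set of vertices with more than $\theta$ descendants.

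Suppose that one of these trees is isomorphic to $T^*$. Record the image of the root, which determines the image of $Z$. Then record the isomorphism from $Z$ to its image. By \eqref{eq:aut}, there are at most $n\Delta^{n/\theta}$ possible records.

For each $v\in Z$, we now know the multiset of rooted trees that hang from $v$ outside the core. Those with at least two vertices are branches. Removing the inactive ones, which are fixed, reveals the first choice at $v$. For $v\in Z^\circ$, the number of single vertices hanging from $v$ is $y_v$ plus a quantity determined by the values of $y$ at proper descendants of $v$. So the numbers $y_v$ can be recovered from the bottom up.

Each isomorphism class therefore arises from at most $n\Delta^{n/\theta}$ sequences of choices. Since $n>\Delta>\theta$, we have $\log n\leq(n/\theta)\log\Delta$. Hence
\[
 \log\bigl(n\Delta^{n/\theta}\bigr)\leq\frac{2n(\log r+\log\delta)}{r\sqrt\delta}\leq\eps\lambda n.
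\]
This proves \eqref{eq:goal2}, and with it the theorem.\qed

\section{Concluding remarks}\label{sec:remarks}

The main term in Theorem~\ref{thm:local} is attained by complete bipartite graphs arranged in a ring.

\begin{lemma}\label{lem:ring}
Let $s\geq2$, and let $a_i,b_i\geq2$ for $i\in[s]$. There is a connected graph $G$, with the same degrees as the disjoint union of the graphs $K_{a_i,b_i}$ and differing from it in $2s$ edges, such that $\tiso(G)\leq2s\exp\bigl(\sum_i\phi(a_i,b_i)\bigr)$.
\end{lemma}

\begin{proof}
Delete an edge $x_iy_i$ from the $i$th block, where $x_i$ is on the side of size $a_i$. Add the links $y_ix_{i+1}$, with indices taken modulo $s$. A spanning tree of $G$ has one of two forms. It may omit one link and restrict to a spanning tree of every block. Otherwise it uses every link and restricts to a spanning tree of every block but one, where adding $x_iy_i$ gives a spanning tree. Its class is therefore determined by one of $2s$ positions for the break, together with a marked tree of type $(a_i,b_i)$ for each $i$. Now apply Lemma~\ref{lem:phi}(a).
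\end{proof}

With all blocks equal to $K_{\delta,\Delta}$, this gives extremal graphs for Theorem~\ref{thm:main} of arbitrarily large order. Given a degree sequence $\mathbf d$ of length $n$, take $h/(D_iD_{2m+1-i})$ copies of $K_{D_i,D_{2m+1-i}}$ for each $i\in[m]$, where $h$ is large and suitably divisible. The resulting graph has the degree sequence $\mathbf d$ repeated $h$ times, and satisfies $\log\tiso(G)\leq h\Psi(\mathbf d)+o(hn)$. Thus Corollary~\ref{cor:sequence} is sharp for every distribution of degrees with $\log\Delta=o(\delta)$.

For larger $\Delta$, symmetry causes the further loss that appears in Theorem~\ref{thm:local}.

\begin{lemma}\label{lem:windmill}
For all $\Delta>\delta\geq2$, there is a connected graph $G$ with minimum degree $\delta$, maximum degree $\Delta$ and average degree at most $\delta+1$, such that
\[
 \tiso(G)\leq\max\{1,\alpha\Delta^{-1/\delta}\}^n\,e^{O(n/\delta)}.
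\]
\end{lemma}

\begin{proof}
Join a single vertex by one edge to each of $\Delta$ disjoint copies of $K_{\delta+1}$. The class of a spanning tree is determined by a multiset of $\Delta$ rooted trees on $\delta+1$ vertices. By Theorem~\ref{thm:otter}, there are $N=O(\alpha^\delta)$ such rooted trees. Hence $\tiso(G)\leq\binom{N+\Delta-1}{\Delta}\leq(e+eN/\Delta)^\Delta$. The bound follows since $\Delta\leq n/\delta$.
\end{proof}

We have not optimised the error terms, and we do not address the conjecture in~\cite{Beke} on the error in the regular case. Our proofs also need $\delta$ to be large. Some condition is necessary, since a cycle has only one spanning tree up to isomorphism, but we expect the order of magnitude in Theorem~\ref{thm:main} to be correct from $\delta=3$ onwards.

\begin{conjecture}
There is an absolute constant $c>0$ such that every connected graph $G$ on $n$ vertices with minimum degree $\delta\geq3$ and maximum degree $\Delta$ satisfies
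\[
 \tiso(G)\geq(2\Delta/\delta)^{c\delta n/\Delta}.
\]
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, The number of spanning trees in regular graphs, \emph{Random Structures Algorithms} 1 (1990), 175--181.
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{Beke} C. Beke, The number of non-isomorphic spanning trees in regular graphs, arXiv:2611.30899, 2026.
\bibitem{BBKW} C. Beke, V. Bo\v{s}kovi\'c, N. Kam\v{c}ev and Y. Wang, Optimal bounds on spanning tree embeddings, arXiv:2610.08362, 2026.
\bibitem{BMS} V. Bitonti, L. Michel and A. Scott, Anticoncentration of random spanning trees in graphs with large minimum degree, arXiv:2603.17630, 2026.
\bibitem{KMS} A. Kelmans, D. Mubayi and B. Sudakov, Asymptotically optimal tree-packings in regular graphs, \emph{Electron. J. Combin.} 8 (2001), R38.
\bibitem{Kostochka} A. V. Kostochka, The number of spanning trees in graphs with a given degree sequence, \emph{Random Structures Algorithms} 6 (1995), 269--274.
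\bibitem{Lee} H. Lee, Anticoncentration of random spanning trees in almost regular graphs, arXiv:2601.07740, 2026.
\bibitem{McKay} B. D. McKay, Spanning trees in regular graphs, \emph{European J. Combin.} 4 (1983), 149--160.
\bibitem{Otter} R. Otter, The number of trees, \emph{Ann. of Math.} 49 (1948), 583--599.
\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, The number of independent sets in an irregular graph, \emph{J. Combin. Theory Ser. B} 138 (2019), 172--195.
\bibitem{Wang} Y. Wang, On the number of distinct spanning trees in pseudorandom graphs, arXiv:2605.12742, 2026.
\bibitem{YZ} Z. Yan and L.-M. Zhang, An extremal theorem for non-isomorphic spanning trees, arXiv:2609.30201, 2026.
\end{thebibliography}

\end{document}
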